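\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[subsection]{Definition}

\title{An elementary proof of the hyperplane conjecture for $\mathbb P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hyperplane conjecture of Hosono, Lian, and Yau expresses the periods of toric Calabi-Yau hypersurfaces through a cohomology-valued hypergeometric series. It was proved for $\mathbb P^n$ by Lian and Zhu, and recently in general by Lee. We give a short elementary proof for $\mathbb P^n$, by showing that the series and the periods have the same Taylor expansions at the Fermat hypersurface.
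\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry extracts enumerative invariants from the periods of a Calabi-Yau family near a large complex structure limit (LCSL), so one wants closed formulas for these periods. In Batyrev's construction ([B2]), the family consists of the anticanonical hypersurfaces in the toric variety $X$ of a reflexive polytope $\triangle$. Its periods satisfy a Gelfand-Kapranov-Zelevinsky (GKZ) system ([B1], [GKZ]), which has other solutions as well.

A regular projective triangulation $\mathcal T$ of $\triangle$ determines both an LCSL and a resolution $\widetilde{X^\vee_{\mathcal T}}$ of the dual toric variety. Hosono, Lian, and Yau assembled the solutions near the LCSL into a series $B(a)$ with values in the cohomology of $\widetilde{X^\vee_{\mathcal T}}$. Their hyperplane conjecture ([HLY]) says that multiplying $B(a)$ by the anticanonical class $-D_0$ leaves exactly the periods.

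Lian and Zhu proved the conjecture for $X=\mathbb P^n$ ([LZ]). They check that $B(a)\cdot(-D_0)$ satisfies the extended GKZ-system, use the completeness of that system ([BHLSY]), and compute the rank of multiplication by $D_0$ with the decomposition theorem and the hard Lefschetz theorem. Another approach begins with Stienstra [S]. He observed that $D_0B(a)$ is a derivative of a series $\Phi(a)$ which gives all solutions of the GKZ-system with parameter $0$, and he related $\Phi(a)$ to the cohomology of the torus relative to the affine hypersurface. Iritani [I] established a closely related isomorphism of variations of Hodge structure. Building on [B1] and [S], Lee [L] has proved the conjecture for all reflexive polytopes, together with an orbifold version. His proof combines a de Rham comparison for the relative cohomology, a dimension count by a family of twisted logarithmic complexes, and a Hodge-theoretic splitting which passes from the affine hypersurface to the compact one.

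The purpose of this paper is to give an elementary proof of the theorem of Lian and Zhu, for every $n$ and every $\mathcal T$. Like [S] and [L], we start from $\Phi(a)$. We then continue it analytically to the Fermat hypersurface, where the GKZ-system becomes the two-term recursion
$$
(n+1)\,c(m+(n+1)e_j)=-m_j\,c(m)
$$
for Taylor coefficients. This recursion visibly has at most $(n+1)^n$ independent solutions, and $\Phi(a)$ supplies that many. The Taylor coefficients of a period obey the same recursion by Stokes' theorem, and cycles made of rotated copies of one real simplex realize all the relevant initial values. Apart from calculus, we use only textbook facts on smooth toric varieties and on tubes and residues. No Hodge theory, D-module theory, or holonomic rank formula is needed, and the cohomology of the hypersurface is never computed. The argument relies on the Fermat polynomial, so it does not recover the general theorem of [L].

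The individual tools have precedents, although we prove what we need of them. Proposition \ref{Phi} is due to Stienstra, and Lemma \ref{continuation} is an easy case of the finiteness results in [GKZ] and [A]. The recursion is the Griffiths-Dwork reduction ([G]) for the Fermat polynomial; it is used in [BHLSY, Section 2] to bound the rank of the extended system. Our cycles are a variant of Pham's ([P]; see also [D, Section 7] and [ADJ]). Asakura and Matsubara-Heo [AM] study limiting periods by continuing GKZ solutions from the Fermat point, and Negishi [N] compares GKZ-systems with the Gauss-Manin connections of Fermat deformations. What we add is the observation that comparing Taylor coefficients at this one point proves both inclusions in the conjecture.

In Section 2, we construct $\Phi(a)$, state the main theorem, and reduce it to two assertions about Taylor series. Section 3 proves the assertion about the hypergeometric series, and Section 4 the one about periods. The appendix, which the proof does not use, shows that a triangulation $\mathcal T$ exists.

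\section{The hypergeometric series at LCSL}

Fix $n\geq 1$ and put $N=n+1$. Let $\mathbb N=\mathbb Z_{\geq 0}$, and write $|m|$ for the sum of the coordinates of a vector $m$. The reflexive polytope of $\mathbb P^n$ is
$$
\triangle=\{v\in\mathbb R^n:\ v^1,\ldots,v^n\geq -1,\ |v|\leq 1\}.
$$
It has normalized volume $N^n$. Let $v_0=0,v_1,\ldots,v_p$ be its lattice points, and set
$$
w_i=(w_i^0,\ldots,w_i^n)=(1-|v_i|,\,1+v_i^1,\ldots,1+v_i^n).
$$
Then the $x^{w_i}$ are all the monomials of degree $N$ in $x_0,\ldots,x_n$, and $w_0=(1,\ldots,1)$. For $\ell\in\mathbb Z^{p+1}$ put $w(\ell)=\sum_i\ell_iw_i$. The lattice of affine relations among the $v_i$ is $L=\ker w$.

For $a\in\mathbb C^{p+1}$, let $Y_a\subset\mathbb P^n$ be the zero locus of $f_a=\sum_i a_ix^{w_i}$. Let
$$
\Omega=\sum_{j=0}^n(-1)^jx_j\,dx_0\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_n.
$$
In the coordinates $t_j=x_j/x_0$, the form $\Omega/f_a$ is the usual $\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}\big/\sum_i a_it^{v_i}$. On the Zariski open set where $Y_a$ is smooth, the \emph{periods} are the locally defined holomorphic functions
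$$
a\mapsto\int_\gamma\Res\frac{\Omega}{f_a},
$$
with $\gamma\in\HH_{n-1}(Y_a,\mathbb C)$ locally constant. They continue as periods along every path in this set.

Let $\mathcal T$ be a \emph{regular projective triangulation} of $\triangle$. Thus the maximal simplices are lattice simplices of normalized volume $1$ with $0$ as a vertex, and the fan $\Sigma$ which they span defines a smooth projective toric variety $\widetilde{X^\vee_{\mathcal T}}$. Put $H=\HH^\bullet(\widetilde{X^\vee_{\mathcal T}},\mathbb C)$. Let $D_1,\ldots,D_p\in H$ be the divisor classes of the rays through $v_1,\ldots,v_p$, and let $D_0=-D_1-\cdots-D_p$. We use three standard facts ([CLS, Sections 6.1, 6.3, 12.3, 12.4]).
\begin{enumerate}[label=(\alph*)]
\item The algebra $H$ is generated by the nilpotent elements $D_i$, and $\sum_{i=0}^pw_i^jD_i=0$ for $0\leq j\leq n$. If $I\subset\{1,\ldots,p\}$ and the $v_i$, $i\in I$, do not span a cone of $\Sigma$, then $\prod_{i\in I}D_i=0$.
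\item The dimension of $H$ is the number of maximal cones of $\Sigma$, which is $N^n$.
\item Given a cone of $\Sigma$, every nef class can be written as $\sum_{i\geq1}h_iD_i$ with all $h_i\geq0$, and with $h_i=0$ whenever $v_i$ lies in that cone. The class $-D_0$ is nef, as $\triangle$ is convex.
\end{enumerate}
Divisor classes pair with $L$ by $\langle D_i,\ell\rangle=\ell_i$. Let $M$ be the set of lattice points of the Mori cone, that is, the set of $\ell\in L$ which pair nonnegatively with all nef classes. By (c), $\ell_0\leq0$ for $\ell\in M$.

Choose a basis $\ell^{(1)},\ldots,\ell^{(p-n)}$ of $L$ whose nonnegative span contains $M$, and put $z_r=a^{\ell^{(r)}}$. The LCSL is the point $z=0$. We work on
$$
W=\{a\in(\mathbb C^*)^{p+1}:\ |z_r|<\rho\text{ for all }r\},
$$
with $\rho>0$ sufficiently small. For a nilpotent element $y$ and $k\geq0$, define
$$
g_k(y)=\frac{1}{(y+1)\cdots(y+k)},\qquad g_{-k}(y)=y(y-1)\cdots(y-k+1),
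$$
where empty products are $1$. Write $a^D=\exp(\sum_{i=0}^p D_i\log a_i)$. The series of [HLY] is
$$
B(a)=\frac1{a_0}\sum_{\ell\in M}(D_0-1)(D_0-2)\cdots(D_0+\ell_0)\Big(\prod_{i=1}^pg_{\ell_i}(D_i)\Big)a^\ell a^D,
$$
and the series of [S] is
$$
\Phi(a)=\sum_{\ell\in L}\phi_\ell,\qquad\text{where}\quad
\phi_\ell=\Big(\prod_{i=0}^pg_{\ell_i}(D_i)\Big)a^\ell a^D\quad\text{for }\ell\in\mathbb Z^{p+1}.
$$
The \emph{coefficient functions} of an $H$-valued function are its compositions with the linear forms $\lambda:H\to\mathbb C$. We write $\partial_i=\partial/\partial a_i$.

\begin{prop}[{[S]}]\label{Phi}
The series $B$ and $\Phi$ converge to multivalued holomorphic functions on $W$, and $\partial_0\Phi=D_0B$. At each point of $W$, the germs of the coefficient functions of $\Phi$ form an $N^n$-dimensional space of solutions of
\begin{align}
\partial^\alpha u&=\partial^\beta u &&(\alpha,\beta\in\mathbb N^{p+1},\ w(\alpha)=w(\beta)),\label{box}\\
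\sum_{i=0}^p w_i^ja_i\partial_iu&=0 &&(0\leq j\leq n).\label{euler}
\end{align}
\end{prop}

\begin{proof}
\emph{Convergence.} Suppose that $\ell\in L$ and $\phi_\ell\neq0$. Since $g_k(y)$ is divisible by $y$ for $k<0$, (a) shows that the $v_i$ with $i\geq1$ and $\ell_i<0$ span a cone of $\Sigma$. Applying (c) to this cone gives $\ell\in M$. Hence $\Phi=\Psi(z)a^D$ for a power series $\Psi$ with constant term $1$.

Give $H$ an operator norm through its action on itself. There is a constant $K$ such that $\|(D_i+k)^{-1}\|\leq K/k$ and $\|D_i-k+1\|\leq Kk$ for all $i$ and all $k\geq1$. If the positive entries of $\ell\in L$ add up to $s$, then the negative entries add up to $-s$, so
$$
\Big\|\prod_ig_{\ell_i}(D_i)\Big\|\ \leq\ K^{2s}\,\frac{s!}{\prod_{\ell_i>0}\ell_i!}\ \leq\ K^{2s}(p+1)^s.
$$
For $\ell\in M$, the number $s$ is at most a constant times the degree of $a^\ell$ in $z$. Thus $\Psi$ converges near $0$, and the same estimate applies to $B$. For $\rho$ small, the values of $\Phi$ and $B$ on $W$ are units of $H$.

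\emph{The equations.} Let $\epsilon_0,\ldots,\epsilon_p$ be the standard basis of $\mathbb Z^{p+1}$. The identity $(y+k)g_k(y)=g_{k-1}(y)$ holds for all $k\in\mathbb Z$, so
$$
a_i\partial_i\phi_\ell=(\ell_i+D_i)\phi_\ell,\qquad \partial_i\phi_\ell=\phi_{\ell-\epsilon_i}.
$$
The first formula and (a) give (\ref{euler}). The second gives $\partial^\alpha\Phi=\sum_{w(\ell)=-w(\alpha)}\phi_\ell$, whence (\ref{box}). It also gives $\partial_0\Phi=\sum_{\ell\in M}\phi_{\ell-\epsilon_0}$. This equals $D_0B$, because $g_{\ell_0-1}(D_0)=D_0(D_0-1)\cdots(D_0+\ell_0)$ for $\ell_0\leq0$.

\emph{The dimension.} Suppose that the germ of $\lambda(\Phi)$ at $a\in W$ is zero. The loop which rotates $a_i$ once around $0$ stays in $W$ and multiplies $\Phi$ by $T_i=\exp(2\pi\sqrt{-1}\,D_i)$. Hence $\lambda(h\Phi(a))=0$ for every polynomial $h$ in $T_0,\ldots,T_p$. By nilpotence, $D_i$ is a polynomial in $T_i$, so $h$ ranges over all of $H$. As $\Phi(a)$ is a unit, $\lambda=0$. Now use (b).
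\end{proof}

The following statement is the hyperplane conjecture for $\mathbb P^n$.

\begin{theorem}[{[LZ]}]\label{main}
Let $\mathcal T$ be any regular projective triangulation of $\triangle$. At every $b\in W$ for which $Y_b$ is smooth, the germs of the coefficient functions of $B(a)\cdot(-D_0)$ are exactly the germs of the periods.
\end{theorem}

We compare the two spaces at the \emph{Fermat point} $a^*$, defined by $f_{a^*}=F=x_0^N+\cdots+x_n^N$. Let $e_0,\ldots,e_n$ be the standard basis of $\mathbb Z^N$, and put
$$
S=\{m\in\mathbb N^N:\ N\text{ divides }|m|\},\qquad \deg m=|m|/N.
$$
A monomial of degree $kN$ is a product of $k$ monomials of degree $N$, so $S=w(\mathbb N^{p+1})$. The elements of $S$ with all coordinates positive form the subset $S^\circ=w_0+S$.

\begin{define}
Let $R$ be the vector space of functions $c:S\to\mathbb C$ such that
\begin{equation}\label{rec}
N\,c(m+Ne_j)=-m_j\,c(m)\qquad(m\in S,\ 0\leq j\leq n).
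\end{equation}
Let $\mathcal P$ be the space of formal power series
$$
P_c=\sum_{\alpha\in\mathbb N^{p+1}}c(w_0+w(\alpha))\,\frac{(a-a^*)^\alpha}{\alpha!},\qquad c\in R.
$$
\end{define}

\begin{proof}[Proof of Theorem \ref{main}]
In the next two sections we establish the following assertions.
\begin{enumerate}[label=(\roman*)]
\item There is a Zariski open set $U\subset\mathbb C^{p+1}$, containing $a^*$ and parametrizing smooth hypersurfaces, with this property. The coefficient functions of $D_0B$ continue analytically along any path in $U$ from a point of $U\cap W$ to $a^*$, and the resulting Taylor series at $a^*$ form the space $\mathcal P$.
\item The Taylor series at $a^*$ of the periods form the space $\mathcal P$.
\end{enumerate}
Both spaces in the theorem consist of holomorphic functions on a small ball around $b$. This ball meets $U$, so by the identity theorem we may assume that $b\in U$. Since $U$ is connected, it contains a path from $b$ to $a^*$. By (i) and (ii), the two spaces have the same continuation along this path. Hence they are equal.
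\end{proof}

\section{Taylor series of $B(a)\cdot(-D_0)$ at the Fermat point}

Let $u$ be a local holomorphic solution of (\ref{box}) and (\ref{euler}). For $m\in S$, put $u_m=\partial^\alpha u$, where $w(\alpha)=m$. This is well defined by (\ref{box}), and $\partial_iu_m=u_{m+w_i}$. Applying $\partial^\alpha$ to (\ref{euler}) gives
\begin{equation}\label{prolong}
\sum_{i=0}^pw_i^j\,a_i\,u_{m+w_i}=-m_j\,u_m\qquad(m\in S,\ 0\leq j\leq n).
\end{equation}
At $a=a^*$, the left-hand side is just $Nu_{m+Ne_j}$.

\begin{lemma}\label{continuation}
There is a Zariski open set $U\ni a^*$ such that every germ of a solution of (\ref{box}) and (\ref{euler}) at a point of $U$ continues along every path in $U$ starting at that point.
\end{lemma}

\begin{proof}
An element $m'\in S$ of degree $N$ has $N$ coordinates with sum $N^2$, so $m'_j\geq N$ for some $j$. For each $m'$, choose one such $j$ and take the equation (\ref{prolong}) indexed by $(m'-Ne_j,j)$. We obtain a square linear system for the $u_{m'}$ with $\deg m'=N$, whose right-hand sides involve only the $u_m$ with $\deg m=n$. Its matrix is polynomial in $a$, and is $N$ times the identity at $a^*$. Let $U$ be the set where this matrix is invertible. Then the finite vector $\mathbf u=(u_m)_{\deg m\leq n}$ satisfies
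$$
\partial_i\mathbf u=A_i(a)\,\mathbf u\qquad(0\leq i\leq p),
$$
where the matrices $A_i$ are holomorphic on $U$ and independent of $u$.

Suppose that $u$ is a germ at the center $b$ of a ball contained in $U$. For $a$ in the ball, solve the linear ordinary differential equation
$$
y'(s)=\sum_i(a_i-b_i)A_i(b+s(a-b))\,y(s),\qquad y(0)=\mathbf u(b),
$$
on $0\leq s\leq1$. The value $y(1)$ is holomorphic in $a$, and equals $\mathbf u(a)$ for $a$ near $b$. So $u$ extends to the whole ball, where it remains a solution by the identity theorem. A path in $U$ has positive distance from the complement of $U$, so finitely many such steps continue $u$ along it.
\end{proof}

Since $Y_{a^*}$ is smooth, we may shrink $U$ so that $Y_a$ is smooth for all $a\in U$. Next, put
$$
Q=\{m\in S:\ m_j\leq n\text{ for all }j\},\qquad Q^\circ=Q\cap S^\circ.
$$
The set $Q$ has $N^n$ elements, since $m_1,\ldots,m_n\in\{0,\ldots,n\}$ are arbitrary and determine $m_0$.

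\begin{lemma}\label{initial}
A function $c\in R$ is determined by its values on $Q$. The series $P_c$ is determined by the values of $c$ on $Q^\circ$.
\end{lemma}

\begin{proof}
If $m\in S\setminus Q$, then $m_j\geq N$ for some $j$, and (\ref{rec}) gives
$$
N\,c(m)=(N-m_j)\,c(m-Ne_j).
$$
The first claim follows by induction on $\deg m$. If moreover $m\in S^\circ$, then either $m_j=N$ and $c(m)=0$, or $m-Ne_j\in S^\circ$. So the same induction determines $c$ on $S^\circ$ from its values on $Q^\circ$. Only values on $S^\circ$ occur in $P_c$.
\end{proof}

\begin{proof}[Proof of (i)]
Continue the coefficient functions of $\Phi$ along the given path. By Proposition \ref{Phi} and Lemma \ref{continuation}, we get an $N^n$-dimensional space $V$ of germs of solutions at $a^*$. As $\partial_0\Phi=D_0B$, the coefficient functions of $D_0B$ continue to the space $\partial_0V$.

For $u\in V$, put $c_u(m)=u_m(a^*)$. By (\ref{prolong}), $c_u\in R$. The linear map $u\mapsto c_u$ is injective, because $c_u$ lists all the derivatives of $u$ at $a^*$. Since $\dim R\leq N^n$ by Lemma \ref{initial}, it maps $V$ onto $R$. Finally, the Taylor series of $\partial_0u$ at $a^*$ is $P_{c_u}$.
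\end{proof}

\section{Taylor series of the periods at the Fermat point}

Write $Y=Y_{a^*}$, and take homology with complex coefficients. Recall ([G]) that the tube map $\tau$ fits into an exact sequence
$$
\HH_{n-1}(Y)\xrightarrow{\ \tau\ }\HH_n(\mathbb P^n\setminus Y)\longrightarrow\HH_n(\mathbb P^n),
$$
and that the integral of $\Omega/f_a$ over $\tau(\gamma)$ is $2\pi\sqrt{-1}$ times the period over $\gamma$. The bundle $\mathcal O(N)$ is trivial on $\mathbb P^n\setminus Y$, and its first Chern class generates the algebra $\HH^\bullet(\mathbb P^n,\mathbb C)$. So the restriction $\HH^n(\mathbb P^n)\to\HH^n(\mathbb P^n\setminus Y)$ vanishes. By duality the second arrow above is zero, and $\tau$ is surjective. The periods near $a^*$ are therefore exactly the functions
$$
\Pi_\Gamma(a)=\int_\Gamma\frac{\Omega}{f_a},
$$
where $\Gamma$ is an $n$-cycle in $\mathbb P^n\setminus Y$ with complex coefficients.

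For $m\in S^\circ$ of degree $k$, put
$$
\eta_m=(-1)^{k-1}(k-1)!\,\frac{x^{m-w_0}\,\Omega}{F^k},\qquad c_\Gamma(m)=\int_\Gamma\eta_m.
$$
For $m\in S\setminus S^\circ$, put $\eta_m=0$ and $c_\Gamma(m)=0$.

\begin{lemma}\label{stokes}
The function $c_\Gamma$ lies in $R$, and the Taylor series of $\Pi_\Gamma$ at $a^*$ is $P_{c_\Gamma}$.
\end{lemma}

\begin{proof}
The second claim follows by differentiating under the integral sign, since $\partial^\alpha(\Omega/f_a)$ equals $\eta_{w_0+w(\alpha)}$ at $a^*$.

To check (\ref{rec}), fix $m$ and $j$. If $m_r=0$ for some $r\neq j$, both sides vanish. Otherwise $k=\deg m\geq1$, and
$$
h=(-1)^{k-1}(k-1)!\,\frac{x^{m-w_0+e_j}}{F^k}
$$
is homogeneous of degree $-n$, with poles only along $Y$. Let $\iota_j$ denote contraction with $\partial/\partial x_j$. The form $h\,\iota_j\Omega$ has degree $0$ and is killed by contraction with the Euler field, so it is a holomorphic $(n-1)$-form on $\mathbb P^n\setminus Y$. In a chart $x_r=1$ with $r\neq j$, the form $\Omega$ is a constant volume form. Thus on this dense chart, and hence everywhere,
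$$
d(h\,\iota_j\Omega)=\frac{\partial h}{\partial x_j}\,\Omega=m_j\,\eta_m+N\,\eta_{m+Ne_j}.
$$
This includes the case $m_j=0$. Now integrate over $\Gamma$.
\end{proof}

\begin{lemma}\label{cycles}
Every function $Q^\circ\to\mathbb C$ is the restriction of some $c_\Gamma$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the singular simplex $(s_0,\ldots,s_n)\mapsto[s_0:\cdots:s_n]$, where $s_j\geq0$ and $\sum_js_j=1$. It avoids $Y$, since $F(s)>0$. The group $G$ of $N$-tuples $\zeta=(\zeta_0,\ldots,\zeta_n)$ of $N$-th roots of unity acts diagonally on $\mathbb P^n\setminus Y$, and $\zeta^*\eta_m=\zeta^m\eta_m$. For $q\in Q^\circ$, define the chain
$$
\Gamma_q=\sum_{\zeta\in G}\zeta^{-q}\,(\zeta\circ\sigma).
$$
The face $s_j=0$ of $\zeta\circ\sigma$ does not depend on $\zeta_j$, and $\sum_{\zeta_j}\zeta_j^{-q_j}=0$ because $0<q_j<N$. Hence $\Gamma_q$ is a cycle. For $m\in Q^\circ$, we have
$$
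c_{\Gamma_q}(m)=\Big(\sum_{\zeta\in G}\zeta^{m-q}\Big)\int_\sigma\eta_m.
$$
The sum is nonzero exactly when $m=q$. The integral is nonzero, because $\sigma^*\eta_m$ is a nonzero constant times $s^{m-w_0}F(s)^{-\deg m}\,ds_1\wedge\cdots\wedge ds_n$, which is positive in the interior of the simplex. So the $c_{\Gamma_q}$ restrict to a basis of the functions on $Q^\circ$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma \ref{stokes}, the Taylor series of every period lies in $\mathcal P$. Conversely, let $c\in R$. By Lemma \ref{cycles}, there is a cycle $\Gamma$ with $c_\Gamma=c$ on $Q^\circ$. By Lemma \ref{initial}, $P_c=P_{c_\Gamma}$, which is the Taylor series of $\Pi_\Gamma$.
\end{proof}

Theorem \ref{main} is now proved. The rank formula which [LZ] derives from the decomposition theorem follows from it.

\begin{corollary}
The number of linearly independent periods and the rank of multiplication by $D_0$ on $H$ are both equal to $\frac{n}{n+1}(n^n-(-1)^n)$.
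\end{corollary}

\begin{proof}
The last step in the proof of Proposition \ref{Phi} also applies to $B$. It shows that $\lambda(D_0B)=0$ exactly when $\lambda$ vanishes on $D_0H$. So both numbers equal $\dim\mathcal P$. By Lemmas \ref{initial} and \ref{cycles}, this dimension is
\[
\#Q^\circ=\frac1N\sum_{\xi^N=1}(\xi+\xi^2+\cdots+\xi^n)^N=\frac{n^N+n(-1)^N}{N}.\qedhere
\]
\end{proof}

\section{Appendix}

A regular projective triangulation of $\triangle$ is constructed in [LZ] by repeated star subdivision. One can also obtain it from the standard subdivision of a dilated simplex ([KKMS, Chapter III]).

In the lattice coordinates $y_j=\sum_{r\leq j}(v^r+1)$, with $y_0=0$, the polytope $\triangle$ is given by $0\leq y_1\leq\cdots\leq y_n\leq N$. The hyperplanes $y_j-y_i=k$, for $0\leq i<j\leq n$ and $k\in\mathbb Z$, cut each unit lattice cube into $n!$ simplices of normalized volume $1$. They include the facet hyperplanes of $\triangle$, so they triangulate $\partial\triangle$. On each facet, the maximal simplices are the maximal domains of linearity of the convex function $\sum_{i<j}\sum_{k=0}^N|y_j-y_i-k|$. Join these simplices to the point $v=0$. Every facet has lattice distance $1$ from this point, so the resulting maximal simplices have normalized volume $1$.

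Let $\psi$ and $\varphi$ be the positively homogeneous functions of $v$ which on $\partial\triangle$ equal this convex function and $1$, respectively. Both are linear on each cone of the resulting fan. Across a wall interior to the cone over a facet, $\psi$ is strictly convex and $\varphi$ is linear. Across every other wall, $\varphi$ is strictly convex. For a large integer $K$, the function $\psi+K\varphi$ is therefore strictly convex across all walls, and the toric variety is projective ([CLS, Section 6.1]).

\end{document}
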